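\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\Ha{\mathcal H}
\def\Ka{\mathcal K}
\def\De{\mathcal D}
\def\Oe{\mathcal O}
\def\Ce{\mathcal C}
\def\Fe{\mathcal F}
\def\Me{\mathcal M}
\def\Te{\mathcal T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\Tr{\mathrm{Tr}}
\def\Sym{\mathrm{Sym}}
\def\ketbra#1#2{|{#1}\rangle\langle{#2}|}

\title{On broadcasting of coherence and asymmetry by infinite dimensional catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study covariant transformations assisted by a catalyst on a separable Hilbert space, which has to be returned in its initial normal state but may become correlated with the output. From the atomic structure of the fixed points of the channel induced on the catalyst, we deduce that asymmetry with respect to a connected group cannot be broadcast. This answers a question of Lostaglio and M\"uller. More generally, the output inherits every symmetry of the input which lies in the identity component of the stabilizer of its support. For time translations, with finite dimensional input and output, this condition is also sufficient for approximate convertibility, provided that no ratio of energy gaps of the input is a Liouville number. In particular, an infinite dimensional catalyst can turn one pure coherent qubit into any state, with arbitrary accuracy, which no finite dimensional catalyst can do.
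\end{abstract}


\section{Introduction}

Conservation laws restrict what can be done with a quantum system. An energy conserving device cannot prepare a superposition of energy levels unless it is given one, and the same holds for states which break any other symmetry. Such states are therefore a resource, called coherence or asymmetry. It is carried by clocks and reference frames and has to be accounted for in quantum thermodynamics.

It is natural to ask whether this resource can be used without being spent. An auxiliary system is called a (correlated) catalyst if it takes part in a covariant operation and its reduced state is exactly the same afterwards. The no-broadcasting theorem of Lostaglio and M\"uller \cite{LM} and Marvian and Spekkens \cite{MS19} says that, for a connected Lie group, a finite dimensional catalyst cannot turn a symmetric state into an asymmetric one.

Inputs with some coherence were studied in \cite{KGS,ST}. Shiraishi and Takagi \cite{ST} proved that a finite dimensional catalyst can amplify at will the coherence on integer combinations of the frequencies of the input, and cannot create any outside their rational span. They conjectured that the integer span is the exact boundary; the same condition appears in their form of the second law \cite{ST25}. The preservation of such residual symmetries is the subject of the recent preprint \cite{ECP}. The part of that work known to us deals with finite dimensional catalysts, and we claim no priority for any statement about them.

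Usual reference frames, such as a laser mode or a rotor, are infinite dimensional, and dimension is known to matter. \AA berg \cite{Aberg} found an infinite dimensional reference which supplies coherence forever, although its state keeps changing, and this is impossible in finite dimension \cite{LM}. Lostaglio and M\"uller asked whether broadcasting itself is possible for infinite dimensional systems, and left the question open \cite[discussion after Theorem 1]{LM}.

Here the catalyst is any density operator on a separable Hilbert space, with no condition on its energy or entropy. We regard it as an invariant state of the channel obtained by fixing the input, and we use the approach of Carbone and Jen\v cov\'a \cite{CJ}. In the presence of a faithful invariant state, the fixed points and the reversible algebra of a channel are ranges of normal conditional expectations, hence atomic, and their centers split the channel into countably many blocks and finite cycles. A connected group cannot move these blocks. In finite dimension, the opposition between discreteness and connectedness is already the mechanism of \cite{LM,MS19}, where the blocks come from the Koashi--Imoto decomposition \cite{KI} (see \cite{JP} for an infinite dimensional version of this decomposition).

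Our first result is that broadcasting is impossible in any dimension and for any connected group. In fact we attach to each input $\rho$ a subgroup $G_\rho$ of its symmetries which no catalyst can break. This subgroup may be smaller than the full symmetry group of $\rho$, and our second result shows that the loss is real: for time translations, invariance under $G_\rho$ is the only constraint on the output. So even the rational span restriction of \cite{ST} fails in infinite dimension. One family of inputs is left undecided in this converse, namely the non periodic states with invariant support whose irrational frequency ratios are all Liouville numbers.

The sections are arranged as follows. Section \ref{section:fixed} collects the facts we need about fixed points and proves the no-broadcasting theorem (Theorem \ref{thm:nobroad}), together with a version for references whose state is allowed to change. In Section \ref{section:schemes} we construct catalysts, first for inputs whose support is not invariant and then for non periodic inputs, and we obtain the classification (Theorem \ref{thm:class}). In Section \ref{section:tails} we show that a catalyst whose energy distribution is determined by its moments preserves all the periods of the input (Theorem \ref{thm:moments}), and we work out two examples.


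\section{Catalysts, enclosures and fixed points}\label{section:fixed}

All Hilbert spaces are separable. We write $\Te(\Ha)$ for the trace class operators on $\Ha$. A state is a positive element $\rho\in\Te(\Ha)$ of unit trace, and $s(\rho)$ is its support projection. A channel is a completely positive trace preserving map $\Phi$ between trace classes, and $\Phi^*$ is its adjoint.

Let $G$ be a topological group. A system is a Hilbert space with a strongly continuous unitary representation $U$ of $G$; tensor products and direct sums carry the natural representations. For an operator $X$ we put
\[
X_g=U_gXU_g^*,\qquad \Sym(X)=\{g\in G:\ X_g=X\}.
\]
A map $\Lambda$ is covariant if $\Lambda(X_g)=\Lambda(X)_g$ for all $X$ and $g$. Only the maps $X\mapsto X_g$ enter this section, so projective representations may be allowed here.

\begin{defi}\label{def:cat}
Let $\rho$ and $\rho'$ be states of systems $\Ha$ and $\Ha'$. We write $\rho\to\rho'$ if there are a system $\Ka$, a state $\tau$ of $\Ka$ (the catalyst) and a covariant channel $\Lambda:\Te(\Ha\otimes\Ka)\to\Te(\Ha'\otimes\Ka)$ such that
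\[
\Tr_{\Ha'}\Lambda(\rho\otimes\tau)=\tau,\qquad \Tr_{\Ka}\Lambda(\rho\otimes\tau)=\rho'.
\]
We write $\rho\leadsto\rho'$ if $\rho'$ is a trace norm limit of states $\rho'_n$ with $\rho\to\rho'_n$.
\end{defi}

Notice that the catalyst is returned exactly in both cases. Given $\rho$ and $\Lambda$, we consider the two channels
\[
\Phi(X)=\Tr_{\Ha'}\Lambda(\rho\otimes X),\qquad \Psi(X)=\Tr_{\Ka}\Lambda(\rho\otimes X),\qquad X\in\Te(\Ka).
\]
The catalysts are the invariant states of $\Phi$ and the outputs are their images under $\Psi$.

Following \cite{BN,CP}, we call a projection $P$ on $\Ka$ an enclosure if
\[
P\,\Phi^*(I-P)\,P=0,
\]
or equivalently $\Phi^*(P)\ge P$. This means that states supported under $P$ remain so. The support of an invariant state is an enclosure.

Assume that $\Phi$ has an invariant state and let $R$ be the supremum of the supports of all invariant states. By separability, $R=s(\sigma)$ for some invariant state $\sigma$. We denote by $\Phi_R$ and $\Psi_R$ the restrictions of $\Phi$ and $\Psi$ to $\Te(R\Ka)$, and by $\Fe$ the set of fixed points of $\Phi_R^*$. The next proposition is essentially known.

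\begin{prop}\label{prop:fixed}
\begin{enumerate}
\item[(i)] $\Fe$ is the commutant of the Kraus operators of $\Phi_R$ and of their adjoints. It is a direct sum of type I factors, whose units we denote by $P_j$.
\item[(ii)] The enclosures under $R$ are exactly the projections of $\Fe$.
\item[(iii)] If $X\in\Te(R\Ka)$ and $\Phi(X)=X$, then $P_iXP_j=0$ for $i\ne j$.
\item[(iv)] There are states $\omega_j$ of $\Ha'$ such that, for every invariant state $\tau$,
\begin{equation}\label{eq:output}
\Psi(\tau)=\sum_j\Tr[\tau P_j]\,\omega_j.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Phi_R$ has a faithful invariant state, $\Fe$ is the stated commutant and the Ces\`aro means of $\Phi_R^*$ converge point-ultraweakly to a normal conditional expectation $E_\Fe$ onto $\Fe$ (\cite{FV}; see also \cite[Proposition 1 and Section 3.2]{CJ}). The range of a normal conditional expectation on $B(R\Ka)$ is atomic \cite{Tom}. This gives (i).

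If $\Phi_R^*(Q)\ge Q$, then equality holds because $\sigma$ is faithful on $R\Ka$ and invariant. The converse in (ii) is clear.

For $X$ as in (iii) we have $\Tr[XA]=\Tr[XE_\Fe(A)]$ for all $A$. Hence $\Tr[XP_jAP_i]=\Tr[XP_jE_\Fe(A)P_i]=0$ for $i\neq j$, which proves (iii).

For (iv), let $\Gamma:B(\Ha'\otimes R\Ka)\to B(R\Ka)$ be the adjoint of $X\mapsto\Lambda(\rho\otimes X)$. It is unital and completely positive, with $\Gamma(I\otimes A)=\Phi_R^*(A)$ and $\Gamma(B\otimes R)=\Psi_R^*(B)$. If $A$ is in the multiplicative domain of $\Phi_R^*$, then $I\otimes A$ is in that of $\Gamma$, so that by \cite{Choi}
\begin{equation}\label{eq:commute}
\Psi_R^*(B)\,\Phi_R^*(A)=\Gamma(B\otimes A)=\Phi_R^*(A)\,\Psi_R^*(B).
\end{equation}
In particular $\Psi_R^*(B)$ commutes with $\Fe$, and $E_\Fe(\Psi_R^*(B))$ lies in the center of $\Fe$. By normality it has the form $\sum_j\Tr[\omega_jB]P_j$ for some states $\omega_j$. Taking the expectation in $\tau$ we get \eqref{eq:output}.
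\end{proof}

In infinite dimension, a minimal (nonzero) enclosure need not support an invariant state. It does so as soon as it overlaps with $R$.

\begin{lemma}\label{lemma:minimal}
Let $Q$ be a minimal enclosure. Then, for each $j$, either $Q\le P_j$ or $QP_j=0$.
\end{lemma}

\begin{proof}
We may assume $QR\ne0$. Take a state $\xi$ with $s(\xi)=Q$ and put $\xi_n=\frac1n\sum_{k<n}\Phi^k(\xi)$. The fidelity $c=\|\xi^{1/2}\sigma^{1/2}\|_1$ is positive. Since fidelity does not decrease under channels, for any projection $\Pi$ we have
\[
c\le\|\xi_n^{1/2}\sigma^{1/2}\|_1\le \Tr[\xi_n\Pi]^{1/2}+\Tr[\sigma(I-\Pi)]^{1/2}.
\]
Hence $\Tr[\xi_n\Pi]\ge c^2/4$ for all $n$ and a suitable $\Pi$ of finite rank. A subsequence of $\xi_n$ therefore converges, in the duality with compact operators, to a nonzero positive $\xi_\infty\in\Te(\Ka)$ supported under $Q$.

For positive compact $A$, lower semicontinuity along this subsequence gives
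\[
\Tr[\xi_\infty\Phi^*(A)]\le\liminf\Tr[\Phi(\xi_n)A]=\Tr[\xi_\infty A].
\]
So $\Phi(\xi_\infty)\le\xi_\infty$, and equality holds because the traces agree. By minimality $Q=s(\xi_\infty)\le R$. By Proposition \ref{prop:fixed} (ii), $Q$ is then a minimal projection of $\Fe$, and it lies under exactly one $P_j$.
\end{proof}

\subsection{Symmetries preserved by all catalysts}

Let $K_0$ denote the connected component of the identity in a subgroup $K$ of $G$. For a state $\rho$ we define
\[
G_\rho:=\Sym(\rho)\cap\Sym(s(\rho))_0 .
\]
This group always contains $\Sym(\rho)_0$. It equals $\Sym(\rho)$ when $G$ is connected and $\rho$ is faithful.

\begin{thm}\label{thm:nobroad}
Let $G$ be any topological group and let $\rho$, $\rho'$ be states of arbitrary systems. If $\rho\leadsto\rho'$, then $G_\rho\subseteq\Sym(\rho')$.
\end{thm}

\begin{proof}
Invariance passes to limits, so we may assume $\rho\to\rho'$, with catalyst $\tau$. Put $K=\Sym(s(\rho))_0$. A projection $P$ is an enclosure if and only if
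\[
(s(\rho)\otimes P)\,\Lambda^*\big(I\otimes(I-P)\big)\,(s(\rho)\otimes P)=0.
\]
This condition involves $\rho$ only through its support. By covariance, for $k\in K$ the map $P\mapsto P_k$ is an order preserving bijection of the set of enclosures, and so it preserves minimal enclosures.

Let $Q\le P_j$ be a minimal projection of $\Fe$, hence a minimal enclosure, and let $\xi$ be a state with support $Q$. By Lemma \ref{lemma:minimal}, applied to $Q_k$, the continuous function $k\mapsto\Tr[\xi_kP_j]$ takes only the values $0$ and $1$ on $K$. Since $K$ is connected, it is identically $1$, that is, $Q_k\le P_j$. By atomicity, $P_j$ is a sum of minimal projections of $\Fe$. Thus $(P_j)_k\le P_j$ for all $k\in K$, and using also $k^{-1}$ we obtain $(P_j)_k=P_j$.

Now let $h\in G_\rho$. Since $\rho_h=\rho$, covariance shows that $\tau_h$ is invariant for $\Phi$ and that $\Psi(\tau_h)=\rho'_h$. Since $h\in K$, we have $\Tr[\tau_hP_j]=\Tr[\tau P_j]$ for all $j$. Then \eqref{eq:output} gives $\rho'_h=\rho'$.
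\end{proof}

In particular, the question of \cite{LM} has a negative answer.

\begin{coro}\label{coro:LM}
If $G$ is connected and $\rho$ is $G$-invariant, then every state $\rho'$ with $\rho\leadsto\rho'$ is $G$-invariant.
\end{coro}

\begin{rem}
Atomicity cannot be dispensed with. A classical pointer on a circle, with algebra $L^\infty(\R/\Z)$, can be read without changing its distribution, and so it broadcasts asymmetry under rotations.
\end{rem}

Passing from the fixed points to the reversible algebra, we can also treat a reference which is used repeatedly and is not restored.

\begin{coro}\label{coro:repeated}
Let $\Lambda$ be covariant and let $\tau$ be a state of $\Ka$ whose orbit $\{\Phi^n(\tau)\}$ is relatively compact in trace norm. Then the outputs $\rho'_n=\Psi(\Phi^n(\tau))$ satisfy $\|(\rho'_n)_h-\rho'_n\|_1\to0$ for all $h\in G_\rho$.
\end{coro}

\begin{proof}
The Ces\`aro means of the orbit have a cluster point, which is an invariant state. Hence the nondecreasing sequence $\Tr[\Phi^n(\tau)R]$ tends to $1$. Since channels are contractions, it suffices to prove the conclusion for all states $\tau$ supported under $R$. We drop the index $R$.

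By \cite{BGKS} (see \cite[Section 2.1]{CJ}), the point-ultraweak closure of the powers of $\Phi^*$ contains a normal conditional expectation $F$ which commutes with $\Phi^*$, and $\Phi^*$ is an automorphism of its range $\Me_r$. Let $F_*$ be the preadjoint of $F$. We argue as in the proof of \cite[Theorem 1]{CJ}. A net of states converging weakly to a state converges in norm, so $F_*$ is in the strong closure of the powers of $\Phi$. As $F_*(\tau-F_*\tau)=0$, the nonincreasing sequence $\|\Phi^n(\tau-F_*\tau)\|_1$ tends to $0$.

Let $Z_m$ be the minimal central projections of the atomic algebra $\Me_r$. By \eqref{eq:commute}, $F(\Psi^*(B))=\sum_m\Tr[\omega'_mB]Z_m$ for some states $\omega'_m$. Thus $\rho'_n$ is asymptotic to $\Psi F_*\Phi^n(\tau)$, which is a mixture of the $\omega'_m$.

The map $\Phi^*$ permutes the $Z_m$ and preserves the positive summable weights $\Tr[\sigma Z_m]$, so each $Z_m$ is fixed by some power $\Phi^{*d}$. The state $\sigma_m=Z_m\sigma Z_m/\Tr[\sigma Z_m]$ is then invariant for $\Phi^d$ and for $F_*$, and $\Psi(\sigma_m)=\omega'_m$. It is a catalyst for $d$ consecutive uses of $\Lambda$, with input $\rho^{\otimes d}$, and $G_\rho\subseteq G_{\rho^{\otimes d}}$. By Theorem \ref{thm:nobroad} the joint output is invariant under $h$, and so is its first marginal $\omega'_m$.
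\end{proof}

The compactness assumption holds, for instance, for finitely many oscillators whose mean energy stays bounded. So a fixed protocol which supplies coherence forever, like the one in \cite{Aberg}, has to drive the reference out of every compact set of states.


\section{Construction of catalysts}\label{section:schemes}

From now on $G=\R$, and each system evolves by $U_t=e^{-itH}$ for its Hamiltonian $H$. In this section $\Ha$ and $\Ha'$ are finite dimensional. A mode of $\rho$ is a difference $E-E'$ of eigenvalues of $H$ such that the block of $\rho$ between the two eigenspaces is nonzero. We denote by $\Ce(\rho)$ the subgroup of $\R$ generated by the modes.

There are three possibilities for $G_\rho$. It is $\R$ if $\rho$ is incoherent, that is, if it commutes with $H$. It is $T\Z$ if $t\mapsto\rho_t$ has least period $T>0$ and $s(\rho)$ commutes with $H$. It is trivial if $s(\rho)$ does not commute with $H$, or if $\rho$ is not periodic. We shall treat these last two situations separately, with the help of a common device: a protocol which consumes a random number of copies of the input at each step.

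\begin{defi}\label{def:scheme}
A scheme for $\rho$ consists of a countable set of labels $y$, systems $\De_y$, positive operators $\sigma_y\in\Te(\De_y)$, integers $n_y\ge1$ and covariant completely positive maps
\[
\Lambda_{y'y}:\Te(\Ha^{\otimes n_y}\otimes\De_y)\to\Te(\De_{y'}),\qquad \sum_{y'}\Lambda^*_{y'y}(I)\le I,
\]
such that
\begin{equation}\label{eq:scheme}
\sum_y\Lambda_{y'y}(\rho^{\otimes n_y}\otimes\sigma_y)=\sigma_{y'}\quad\mbox{for all }y',\qquad \sum_y n_y\Tr\,\sigma_y<\infty .
\end{equation}
The scheme emits the state $\omega$ of a system $\Oe$ if there is a label $*$ such that $\De_*=\De\otimes\Oe$, the marginal of $\sigma_*$ on $\Oe$ is a nonzero multiple of $\omega$, and all the maps $\Lambda_{y'*}$ factor through the partial trace over $\Oe$.
\end{defi}

A time observable on $\Oe$ is a POVM $M$ on $\R$ with $M(A)_t=M(A+t)$. The next lemma adapts to a random number of copies the usual passage from many copies to a catalyst \cite{DFLY,SS}.

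\begin{lemma}\label{lemma:scheme}
Assume that a scheme for $\rho$ emits $\omega$, and let $\nu$ be the distribution of a time observable $M$ in the state $\omega$. Then $\rho\leadsto\int\rho'_t\,\nu(dt)$ for every state $\rho'$ of $\Ha'$.
\end{lemma}

\begin{proof}
Fix $\ell\ge n_*$. Discarding surplus copies, we may assume $n_*=\ell$. The channels $\Theta_m(X)=\int(\rho'_t)^{\otimes m}\,\Tr[XM(dt)]$ on $\Te(\Oe)$ are covariant. For $0\le i<n_y$ put
\begin{align*}
\Ka_{y,i}&=\Ha^{\otimes i}\otimes\De_y, & \tau_{y,i}&=\rho^{\otimes i}\otimes\sigma_y\qquad (y\ne *),\\
\Ka_{*,i}&=\Ha^{\otimes i}\otimes\De\otimes\Ha'^{\otimes(\ell-i)}, & \tau_{*,i}&=\rho^{\otimes i}\otimes(\mathrm{id}\otimes\Theta_{\ell-i})(\sigma_*).
\end{align*}
Let $\Ka=\mathbb C\oplus\bigoplus_{y,i}\Ka_{y,i}$, and let $\tau$ be the normalization of $0\oplus\bigoplus\tau_{y,i}$, which has finite trace by \eqref{eq:scheme}.

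The channel $\Lambda$ reads the label $(y,i)$ and adds the input to the stored copies. If $y=*$, it releases one stored factor $\Ha'$ as the output; otherwise the output is maximally mixed. If $i+1<n_y$, the new label is $(y,i+1)$. If $i+1=n_y$, it applies the maps $\Lambda_{y'y}$, followed by $\Theta_\ell$ on $\Oe$ when $y'=*$, and the new label is $(y',0)$. This makes sense for $y=*$ as well, because $\Oe$ is not needed. Any missing trace is sent to the summand $\mathbb C$, which is absorbing and has maximally mixed output.

This channel is covariant, and it reproduces $\tau$ by \eqref{eq:scheme}. Its output is a mixture of $\int\rho'_t\,\nu(dt)$ and of the maximally mixed state, with weights proportional to $\ell\,\Tr\,\sigma_*$ and $\sum_{y\ne*}n_y\Tr\,\sigma_y$. It remains to let $\ell\to\infty$.
\end{proof}

Since $t\mapsto\rho'_t$ is continuous, all states $\rho'$ can be reached if we find schemes for which $\nu$ tends weakly to $\delta_0$.

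\subsection{States with a non invariant support}

The importance of the commutation of $s(\rho)$ with $H$ was pointed out by Marvian \cite{Marvian}, as an obstruction to the distillation of pure coherent states. We need the following converse. Let $|+\>=(|0\>+|1\>)/\sqrt2$.

\begin{lemma}\label{lemma:qubit}
Let $\rho$ have rank $r$ and assume $[s(\rho),H]\ne0$. Then there are a qubit, with energy eigenvectors $|0\>,|1\>$ and a positive gap, and a contraction $V:\Ha^{\otimes r}\to\mathbb C^2$, such that $V\cdot V^*$ is covariant and $V\rho^{\otimes r}V^*=p\,\ketbra{+}{+}$ with $p>0$.
\end{lemma}

\begin{proof}
The projection $\Pi$ onto the antisymmetric subspace commutes with the evolution. The operator $\Pi\rho^{\otimes r}\Pi$ is a positive multiple of $\ketbra{w}{w}$, where $w$ is the exterior product of a basis of $s(\rho)\Ha$. The line $\mathbb Cw$ determines this subspace, so $w$ is not an eigenvector of the total Hamiltonian. Let $w_0,w_1$ be nonzero components of $w$ with energies $E_0<E_1$. We take the gap $E_1-E_0$ and $V=c\sum_{i=0,1}\|w_i\|^{-2}\ketbra{i}{w_i}\Pi$, with $c>0$ small.
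\end{proof}

We rescale time so that the energies of the qubit are $0$ and $1$. The energy distribution of $|+\>$ is then $\chi=\frac12(\delta_0+\delta_1)$. The next lemma shows that a memory fed with such qubits can recover its initial energy distribution $\mu$ and split off a further distribution $q$, which need not live on the integers.

\begin{lemma}\label{lemma:spline}
Let $d\ge3$, let $\mu$ be the $d$-th convolution power of the indicator of $[0,1]$, and let $q$ be a probability density on $[0,\kappa]$. There are integers $1\le m_k=O(2^{2k/d})$ and nonnegative integrable functions $g_k,v_k$ with compact support in $\R_+$, such that $g_0=\mu$ and, for all $k\ge0$,
\begin{equation}\label{eq:split}
g_k*\chi^{*m_k}=g_{k+1}+\mu*q*v_k,\qquad \|g_k\|_1=2^{-k},\qquad \|v_k\|_1=2^{-k-1}.
\end{equation}
\end{lemma}

\begin{proof}
We proceed by induction, with the additional hypothesis that $g_k=\mu*\beta_k$ for a compactly supported signed measure $\beta_k$ of total variation $\|\beta_k\|\le2-2^{-k}$. We start from $\beta_0=\delta_0$.

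Put $g=g_k*\chi^{*dm}$. Since the binomial law is unimodal, $\|(\delta_0-\delta_1)*\chi^{*m}\|\le2m^{-1/2}$. Hence the distributional derivative
\[
g^{(d)}=\big((\delta_0-\delta_1)*\chi^{*m}\big)^{*d}*\beta_k
\]
has total variation at most $2(2m^{-1/2})^d$. The Landau--Kolmogorov inequality in $L^1(\R)$ \cite{Stein} reads $\|g'\|_1\le C_d\|g\|_1^{1-1/d}\|g^{(d)}\|^{1/d}$, and by mollification it also holds when $g^{(d)}$ is a measure. We get
\[
\|g'\|_1\le 4C_d\,2^{-k}\,2^{k/d}\,m^{-1/2}.
\]
So we can choose $m_k=dm=O(2^{2k/d})$ such that $(d+\kappa)\|g'\|_1\le2^{-k-1}$.

Let $v(a)$ be the minimum of the continuous function $g$ on $[a,a+d+\kappa]$. It vanishes for $a<0$. Since $\mu*q$ is a probability density on $[0,d+\kappa]$, we have $\mu*q*v\le g$. On the other hand $v(a)\ge g(a)-\int_a^{a+d+\kappa}|g'|$, so that $\|v\|_1\ge2^{-k-1}$. Let $v_k\le v$ be the multiple of $v$ with integral $2^{-k-1}$, and put
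\[
g_{k+1}=g-\mu*q*v_k,\qquad \beta_{k+1}=\beta_k*\chi^{*m_k}-q*v_k .
\]
Then $g_{k+1}=\mu*\beta_{k+1}\ge0$ and $\|\beta_{k+1}\|\le2-2^{-k-1}$.
\end{proof}

\begin{prop}\label{prop:support}
If $[s(\rho),H]\ne0$, then $\rho\leadsto\rho'$ for every state $\rho'$ of every finite dimensional system. For any given $n$, the catalysts can be chosen with a Hamiltonian bounded from below and with $\Tr[\tau|H|^n]<\infty$.
\end{prop}

\begin{proof}
Let $\De=\Oe=L^2(\R_+)$, with $H$ the multiplication by the variable, and write $[g]=\ketbra{\sqrt g}{\sqrt g}$. We use Lemma \ref{lemma:spline} with $q$ uniform on $[0,\kappa]$.

If two vectors $\xi,\eta$ have the same energy distribution, then $U_t\xi\mapsto U_t\eta$ extends to a partial isometry which intertwines the evolutions (cf.\ \cite{GS,MS13}). By \eqref{eq:split}, there is such a partial isometry $T_k$ with
\[
T_k\big(\sqrt{g_k}\otimes|+\>^{\otimes m_k}\big)=\sqrt{g_{k+1}}\ \oplus\ \big(\sqrt\mu\otimes\sqrt q\otimes\sqrt{v_k}\big).
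\]

The labels of the scheme are $*$ and the pairs $(k,i)$ with $k\ge0$, $0\le i<m_k$. With $r,p,V$ as in Lemma \ref{lemma:qubit}, we put $n_*=1$, $n_{(k,i)}=r$ and
\[
\sigma_*=[\mu]\otimes[q]\ \mbox{ on }\De\otimes\Oe,\qquad
\sigma_{(k,i)}=p^{-1}[g_k]\otimes\ketbra{+}{+}^{\otimes i}\ \mbox{ on }\De\otimes(\mathbb C^2)^{\otimes i}.
\]
At $*$, we discard $\Oe$ and the input and go to $(0,0)$. At $(k,i)$, we try to extract a qubit by means of $V$. In case of failure (the effect $I-V^*V$), the inputs are discarded and the label is unchanged. In case of success the qubit is stored, and we go to $(k,i+1)$ if $i+1<m_k$. If $i+1=m_k$, we apply $T_k$: the first summand goes to $(k+1,0)$, and the second goes to $*$ after its last factor is traced out.

The label $(k,i)$ receives $(1-p)\sigma_{(k,i)}$ from itself and $p\,\sigma_{(k,i)}$ from its predecessor. The label $*$ receives $\sum_k\|v_k\|_1\sigma_*=\sigma_*$. Moreover $\sum_km_k2^{-k}<\infty$, since $d\ge3$. Thus \eqref{eq:scheme} holds and the scheme emits $[q]$.

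The Fourier transform defines a time observable on $\Oe$. In the state $[q]$ it has density $2\sin^2(\kappa t/2)/(\pi\kappa t^2)$, which tends weakly to $\delta_0$ as $\kappa\to\infty$. So the first statement follows from Lemma \ref{lemma:scheme}.

The Hamiltonian of the resulting catalyst is bounded from below. Since $g_{k+1}\le g_k*\chi^{*m_k}$, the part of $\tau$ with first index $k$ has energy $O(2^{2k/d})$, and its weight is $O(2^{-k}2^{2k/d})$. Hence the $n$-th moment is finite if $d>2(n+1)$.
\end{proof}

\subsection{Non periodic states}

If $\rho$ is not periodic, two of its modes have an irrational ratio $\alpha$. We shall assume that $\alpha$ is Diophantine (that is, not a Liouville number): for some $c,\gamma>0$,
\begin{equation}\label{eq:dioph}
|a+b\alpha|\ge c|b|^{-\gamma}\qquad\mbox{for all }a,b\in\Z,\ b\ne0 .
\end{equation}
We rescale time so that the two modes are $2\pi$ and $2\pi\alpha$.

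The catalyst will be a pointer on the real line which keeps track of the time. It is corrected by comparison with the input, and the errors of each correction are repaired by rarer corrections on a larger scale. Hierarchies of this kind are familiar from fault tolerant computation \cite{Gacs}. We first describe the classical process.

There are operators $A_1,A_2$ with $\Tr[\rho_tA_1]=e^{2\pi it}$ and $\Tr[\rho_tA_2]=e^{2\pi i\alpha t}$. Measure their real and imaginary parts on separate copies of $\rho_t$. By Hoeffding's inequality, for $0<\epsilon,\eta<1$, a number
\begin{equation}\label{eq:copies}
O\big((|a|+|b|)^2\epsilon^{-2}\log(8/\eta)\big)
\end{equation}
of copies suffices to estimate $(a+b\alpha)t$ modulo $1$ within $\epsilon$, with failure probability at most $\eta$, uniformly in $t$. This measurement has finitely many outcomes.

Let $L_0\ge20$ be a constant, to be chosen large. Given $L_{k-1}$, Dirichlet's theorem provides integers $a,b$ with $1\le|b|\le100L_{k-1}^2$ and $0<a+b\alpha\le(100L_{k-1}^2)^{-1}$. We put $L_k=(a+b\alpha)^{-1}$. Then $|a|+|b|=O(L_k)$ and, by \eqref{eq:dioph},
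\begin{equation}\label{eq:scales}
100L_k^2\le L_{k+1}\le c^{-1}(100L_k^2)^\gamma .
\end{equation}
Write $u_k=\sqrt{L_k}$. By \eqref{eq:copies}, there is a POVM $(M^k_\theta)_\theta$ on $n_k=O(L_k^5)$ copies, with outcomes $\theta\in(-\frac12,\frac12]$, which estimates $t/L_k$ modulo $1$ within $1/L_k$, with failure probability at most $e^{-u_k/5}$.

A {\it move of level} $k\ge1$ from $x\in\R$ leads to $x+L_k\theta+\zeta$, where $\theta$ is the outcome of $M^k$ on $\rho_{-x}^{\otimes n_k}$ and $\zeta$ is independent and uniform on $[-1,1]$. We call the move good if the estimate does not fail. A move has length at most $L_k/2+1$, and a good move ends within distance $2$ of $L_k\Z$. Consequently,
\begin{equation}\label{eq:trap}
\begin{array}{c}
\mbox{if $z\in L_k\Z$ and $|x-z|\le 3L_k/10$,}\\
\mbox{a good move of level $k$ from $x$ ends within distance $2$ of $z$.}
\end{array}
\end{equation}
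Consider the Markov chain on $\R$ whose moves have independent random levels, with
\[
\Prob(\mbox{level}\ge k)=W_k:=(L_1/L_k)^6,\qquad w_k:=W_k-W_{k+1}.
\]
Notice that $\sum_kw_kn_k<\infty$. A $k${\it -run} is the part of a trajectory which precedes the first move of level at least $k$. Let $\Delta_k$ be the distance between its end points.

\begin{lemma}\label{lemma:runs}
If $L_0$ is large enough, then $\E\,e^{\Delta_k/u_k}\le2$ for all $k\ge1$ and all starting points.
\end{lemma}

\begin{proof}
We have $\Delta_1=0$. Assume the bound for $k$ and put $L=L_k$, $M=W_k/W_{k+1}$. A $(k+1)$-run consists of a $k$-run followed by $N$ pairs, each made of a move of level $k$ and a $k$-run. We may generate an infinite sequence of pairs and choose $N$ independently, with $\Prob(N=n)=M^{-1}(1-M^{-1})^n$.

Let $d_0,d_1,\dots$ be the distances between the end points of the successive $k$-runs. Call the $i$-th pair good if its move is good and $d_i\le L/5$. Given the past, a pair is bad with probability at most $3e^{-u_k/5}$.

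A good pair displaces the chain by at most $3L/4$ and ends within $3L/10$ of a point of $L\Z$. By \eqref{eq:trap}, the good pairs which immediately follow it end within $3L/10$ of the same point. So a string of consecutive good pairs displaces the chain by at most $2L$. A bad pair displaces it by at most $L+d_i$, and the number of maximal good strings exceeds the number of bad pairs by at most one. Therefore
\[
\Delta_{k+1}\le d_0+2L+\sum_{i=1}^NY_i,\qquad Y_i=(3L+d_i)\,1_{\{\mbox{\scriptsize pair $i$ is bad}\}} .
\]
Since $u_{k+1}\ge10L$, the Cauchy--Schwarz inequality and the induction hypothesis give
\[
\E\big[e^{Y_i/u_{k+1}}\,\big|\,\mbox{past}\big]\le1+e^{3/10}\sqrt2\,\big(3e^{-u_k/5}\big)^{1/2}\le1+\delta,\qquad \delta:=4e^{-u_k/10}.
\]
By \eqref{eq:scales}, $M$ is bounded by a fixed polynomial in $u_k$. So $M\delta\le1/10$ for all $k$ if $L_0$ is large, and then $\E(1+\delta)^N=(1-(M-1)\delta)^{-1}\le10/9$. By Jensen's inequality $\E\,e^{d_0/u_{k+1}}\le2^{1/10}$. Altogether,
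\[
\E\,e^{\Delta_{k+1}/u_{k+1}}\le2^{1/10}\,e^{1/5}\cdot10/9<2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:invariant}
For such $L_0$, the chain has an invariant probability measure $\pi$.
\end{lemma}

\begin{proof}
Let $k(x)$ be the least $k\ge1$ with $|x|\le L_k/10$. An {\it attempt} from $x$ is a $k(x)$-run together with the following move. Its mean duration is $1/W_{k(x)}$. We claim that its end point $x'$ satisfies
\begin{equation}\label{eq:attempt}
\Prob(|x'|>L_i/10)\le3e^{-u_i/20}\qquad\mbox{for all }i\ge1,\ x\in\R .
\end{equation}
Put $k=k(x)$ and condition on the level $j\ge k$ of the last move, which is independent of the run. Suppose $j\ge i$. By \eqref{eq:trap}, $|x'|\le2$ unless $\Delta_k>L_j/5$ or the move is bad. By Lemma \ref{lemma:runs}, this has probability at most $3e^{-u_j/5}$. Suppose now $j<i$. Then $|x'|\le L_{i-1}+\Delta_k$, so that $|x'|>L_i/10$ forces $\Delta_k>L_i/20$. This has probability at most $2e^{-u_i/20}$, and the claim is proved.

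By \eqref{eq:attempt} and \eqref{eq:scales}, uniformly in $x$,
\[
\E\,[1/W_{k(x')}]\le1+\sum_{i\ge1}3e^{-u_i/20}/W_{i+1}=:C<\infty .
\]
Also, there is a compact interval $J$ with $\Prob(x'\in J)\ge3/4$ for all $x$. Start the chain at $0$ and cut the trajectory into consecutive attempts. With probability at least $1/2$, the first $m$ attempts are over by time $2Cm$. So the expected number of visits to $J$ up to this time is at least $3m/4-m/2=m/4$.

Hence the Ces\`aro means of the laws of the chain have a nonzero vague limit point $\pi$. The transition operator $\mathsf P$ preserves bounded continuous functions, so lower semicontinuity gives $\pi\mathsf P\le\pi$. The masses agree, therefore $\pi\mathsf P=\pi$, and we normalize $\pi$.
\end{proof}

\begin{prop}\label{prop:nonperiodic}
If the ratio of two modes of $\rho$ is Diophantine, then $\rho\leadsto\rho'$ for every state $\rho'$ of every finite dimensional system.
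\end{prop}

\begin{proof}
Let $\De=\Oe=L^2(\R)$, with $U_t$ the translation by $t$, so that the position is a time observable. Let $\varphi_y\in\De$ be the normalized indicator of $[y-1,y+1]$. We define a channel $\Xi_k:\Te(\Ha^{\otimes n_k}\otimes\De)\to\Te(\De)$ by letting $\Xi_k^*(A)$ be the multiplication by the matrix function
\[
x\mapsto\sum_\theta\<\varphi_{x+L_k\theta},A\varphi_{x+L_k\theta}\>\,(M^k_\theta)_x .
\]
In words, $\Xi_k$ measures the position $x$, evolves the inputs by $-x$, measures $M^k$ and prepares $\varphi_{x+L_k\theta}$. It is covariant. The state $\Xi_k(\rho^{\otimes n_k}\otimes\xi)$ depends only on the position distribution of $\xi$, and its own position distribution is obtained from that one by a move of level $k$. Let
\[
\xi=\sum_kw_k\int\pi(dx)\sum_\theta\Tr\big[\rho_{-x}^{\otimes n_k}M^k_\theta\big]\,\ketbra{\varphi_{x+L_k\theta}}{\varphi_{x+L_k\theta}} .
\]
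By Lemma \ref{lemma:invariant} its position distribution is $\pi$, so that $\sum_kw_k\Xi_k(\rho^{\otimes n_k}\otimes\xi)=\xi$. Hence $\sigma_k=w_k\xi$ and $\Lambda_{k'k}=w_{k'}\Xi_k$ form a scheme.

Given $0<\epsilon<1$, fix $k$ with $\pi([-L_k/4,L_k/4])\ge1-\epsilon$. We modify the step with this label as follows. After measuring $x$, we use finitely many additional copies, also evolved by $-x$, to get a second estimate $\theta'\in(-\frac12,\frac12]$ of $-x/L_k$ modulo $1$, with accuracy $\epsilon/L_k$ and failure probability at most $\epsilon$. In $\Oe$ we prepare the normalized indicator of the interval with center $x+L_k\theta'$ and radius $\epsilon$. The pointer is updated as before, and we go to a new label $*$, with $n_*=1$, where $\Oe$ is discarded and the next level is drawn.

If $\sigma_*$ is the joint output of the modified step, \eqref{eq:scheme} still holds. The position of the emitted state lies in $[-2\epsilon,2\epsilon]$ with probability at least $1-2\epsilon$. We conclude by Lemma \ref{lemma:scheme}.
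\end{proof}

We can now put the pieces together.

\begin{thm}\label{thm:class}
Let $\rho$ and $\rho'$ be states of finite dimensional systems. If $\rho$ is not periodic and $[s(\rho),H]=0$, assume that the ratio of some two modes of $\rho$ is Diophantine. Then
\[
\rho\leadsto\rho'\qquad\mbox{if and only if}\qquad G_\rho\subseteq\Sym(\rho').
\]
Explicitly, the states which can be reached from $\rho$ are
\begin{enumerate}
\item[(i)] the incoherent states, if $\rho$ is incoherent;
\item[(ii)] the states with $\rho'_T=\rho'$, if $\rho$ has least period $T>0$ and $[s(\rho),H]=0$;
\item[(iii)] all states, in the remaining cases.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is Theorem \ref{thm:nobroad}. In case (i), the channel which discards the input and prepares $\rho'$ is covariant. In case (ii), we have $\Ce(\rho')\subseteq(2\pi/T)\Z=\Ce(\rho)$. By \cite[Theorem 2]{ST}, applied on $\Ha\oplus\Ha'$, the inclusion $\Ce(\rho')\subseteq\Ce(\rho)$ implies $\rho\leadsto\rho'$, even with finite dimensional catalysts. Case (iii) follows from Propositions \ref{prop:support} and \ref{prop:nonperiodic}.
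\end{proof}

\begin{rem}\label{rem:point}
For inputs with invariant support, the continuous spectrum of the pointer is necessary. Indeed, assume that the catalyst has pure point spectrum, and let $\hat G$ be the dual of the discrete group generated by the eigenvalues of the three Hamiltonians. It is compact and connected, and the image of $\R$ is dense in it, so $\Lambda$ is covariant for $\hat G$. If $[s(\rho),H]=0$, then $\hat G_\rho$ is the annihilator of $\Ce(\rho)$. Theorem \ref{thm:nobroad} then gives $\Ce(\rho')\subseteq\Ce(\rho)$.
\end{rem}

{\bf Conclusions.}
Theorem \ref{thm:class} applies to all states of a system in which no ratio of energy gaps is a Liouville number. This includes all qubits, all Hamiltonians with algebraic eigenvalues and Lebesgue almost all Hamiltonians. We do not know whether the arithmetic assumption can be removed. We have also not proved a converse of Theorem \ref{thm:nobroad} for groups other than $\R$. Finally, the pointer in Proposition \ref{prop:nonperiodic} has a Hamiltonian which is unbounded from below, unlike the catalysts in Proposition \ref{prop:support}.


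\section{Application to catalysts with light energy tails}\label{section:tails}

The catalysts of Proposition \ref{prop:support} can break a period of the input while having any prescribed finite number of energy moments. We now use the structure of the fixed points to show that the tails of their energy distribution cannot be much lighter. In the next theorem, $\Ha$ and $\Ha'$ may again be infinite dimensional.

\begin{thm}\label{thm:moments}
Assume that $\rho\to\rho'$ with a catalyst $\tau$ whose energy distribution $\mu_\tau$ has finite moments of all orders and is determined by them among the positive measures on $\R$. Then $\Sym(\rho)\subseteq\Sym(\rho')$.
\end{thm}

\begin{proof}
Let $\rho_h=\rho$. Then $X\mapsto X_h$ commutes with $\Phi$, so it permutes the projections $P_j$. By \eqref{eq:output}, it is enough to show that it fixes each $P_j$ with $\Tr[\tau P_j]>0$. Suppose that this fails for $P=P_j$, so that $PP_h=0$. By Proposition \ref{prop:fixed}, $\xi=P\tau P$ is invariant for $\Phi$ and $0\ne\xi\le\tau$.

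Let $V_a$ be Kraus operators of $\Tr_{\Ha'}\Lambda$ and let $(e_m)$ be an orthonormal basis of $\Ha$. For $i=(a,m)$ define $K_i(t)\psi=V_a(\rho_t^{1/2}e_m\otimes\psi)$. These are Kraus operators of the channel induced on $\Ka$ by the input $\rho_t$, for which $\xi_t$ is invariant. Thus
\[
K_i(h)=K_i(0),\qquad \sum_iK_i(t)\xi_tK_i(t)^*=\xi_t,\qquad \sum_iK_i(0)^*K_i(t)=f(t)I,
\]
where $f(t)=\Tr[\rho^{1/2}\rho_t^{1/2}]$ is continuous and $f(h)=1$.

The row operator $(K_i(t)\xi_t^{1/2})_i:\Ka\otimes\ell^2\to\Ka$ is continuous in $t$ for the Hilbert--Schmidt norm. Its polar decomposition gives
\[
K_i(t)\xi_t^{1/2}=\xi_t^{1/2}J_i(t),
\]
where the row $J(t)=(J_i(t))_i$ is a partial isometry with final projection $s(\xi_t)$. As $t\to h$, we have $J(t)^*\xi_h^{1/2}\to J(h)^*\xi_h^{1/2}$, so that $J(t)^*\to J(h)^*$ strongly on $s(\xi_h)\Ka$. The operators $Z(t)=\xi^{1/2}\xi_t^{1/2}$ satisfy
\begin{equation}\label{eq:eigen}
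f(t)Z(t)=\sum_iJ_i(0)^*Z(t)J_i(t)=\Tr_{\ell^2}\big[J(0)^*Z(t)J(t)\big].
\end{equation}

Since all moments are finite, $Y(t)=Z(t)U_t=\xi^{1/2}U_t\xi^{1/2}$ is smooth in trace norm. We claim that all its derivatives vanish at $h$. Otherwise, for some $n$, $(t-h)^{-n}Z(t)$ converges in trace norm to some $Z\ne0$, with $Z=Zs(\xi_h)$. Passing to the limit in \eqref{eq:eigen}, we obtain $Z=\sum_iJ_i(0)^*ZJ_i(h)$.

So the functional $\Tr[Z\,\cdot\,]$ is invariant under the normal contraction $T(A)=\sum_iJ_i(h)AJ_i(0)^*$. An ultraweak cluster point of the Ces\`aro means of $T^k(Z^*)$ is then a nonzero fixed point $A$ of $T$, and $A=s(\xi_h)As(\xi)$. The operator $X=\xi_h^{1/2}A\xi^{1/2}$ is nonzero and of trace class, and
\[
\Phi(X)=\xi_h^{1/2}T(A)\xi^{1/2}=X,\qquad X=P_hXP .
\]
This contradicts Proposition \ref{prop:fixed} (iii) and proves the claim.

Taking traces, we get $\int E^ne^{-ihE}\mu_\xi(dE)=0$ for all $n\ge0$, where $0\neq\mu_\xi\le\mu_\tau$ is the energy distribution of $\xi$. Hence $\mu_\tau+\cos(hE)\mu_\xi$ and $\mu_\tau+\sin(hE)\mu_\xi$ are positive measures with the same moments as $\mu_\tau$. At least one of them differs from $\mu_\tau$, contrary to the assumption.
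\end{proof}

The assumption holds if $\Tr[\tau e^{\epsilon|H|}]<\infty$ for some $\epsilon>0$, in particular for Gaussian states of finitely many oscillators. When all the systems are finite dimensional, the group $\hat G$ of Remark \ref{rem:point} is a torus. Applying the theorem to each of its one-parameter subgroups, we recover the inclusion $\Ce(\rho')\subseteq\Ce(\rho)$ conjectured in \cite{ST}; compare \cite{ECP}.

\subsection{Examples}

The two examples below correspond to the two ways in which $G_\rho$ can be trivial.

\subsubsection{A qubit}

Let $H=\ketbra{1}{1}$ and $\rho=(1-\lambda)I/2+\lambda\ketbra{+}{+}$, with $0\le\lambda\le1$. For $\lambda=0$, only incoherent states can be reached. For $0<\lambda<1$, the reachable states are those with integer modes, and infinite dimensional catalysts add nothing to finite dimensional ones.

For $\lambda=1$ every state can be reached, for instance the state $|+\>$ of a qubit with gap $1/2$ or $\sqrt2$. By Theorem \ref{thm:moments}, no catalyst with an exponential energy moment produces any coherence at all on these two qubits.

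\subsubsection{A three level system}

Let the energies be $0$, $1$ and $\sqrt2$, let $\psi$ be the uniform superposition of the three levels, and take $\rho=(1-\lambda)I/3+\lambda\ketbra{\psi}{\psi}$ with $0<\lambda<1$. By Remark \ref{rem:point} and \cite[Theorem 2]{ST}, catalysts with pure point spectrum reach exactly the states whose modes lie in $\Z+\sqrt2\,\Z$. Since $\sqrt2$ is Diophantine, general catalysts reach all states, however close $\rho$ is to the maximally mixed one.


\end{document}
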